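\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\bu}{\boldsymbol{u}}

\title{Cross-validation estimation for Mat\'ern fields under fixed-domain asymptotics with arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the leave-one-out cross-validation estimator of the microergodic parameter of a Mat\'ern Gaussian field on a bounded domain. For every smoothness and every triangular array of distinct observation points, we show that it is strongly consistent in all dimensions, and asymptotically normal with rate $\sqrt n$ in dimensions one to three. Bachoc, Lagnoux and Nguyen \cite{BLN} obtained these properties for the exponential covariance on an interval and asked for this extension. The asymptotic variance depends on the design. It is bounded above uniformly over designs, and its smallest value is that of maximum likelihood. The central limit theorem is false in every dimension larger than three. An unknown mean is allowed, with no regularity condition on the regressors. The main step is a design-free bound on the eigenvalues of the correlation matrix of the leave-one-out errors.
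\end{abstract}

\section{Introduction}

Kriging predicts a Gaussian random field from finitely many of its values, using a covariance function that is usually estimated from the same values \cite{Stein}. The standard estimation methods are maximum likelihood (ML) and cross validation (CV). The second is of particular interest when the covariance model may be wrong \cite{Ba13}, and its behavior on expanding domains is described in \cite{Ba14,Ba18}.

When the observation domain is fixed, only the microergodic parameters can be recovered. In the Mat\'ern model with known smoothness $\nu$, variance $\sigma^2$ and inverse range $\theta$, this leaves $\sigma^2\theta^{2\nu}$ in dimension $d\leq3$ \cite{Zhang}. For $d\geq4$, both $\sigma^2$ and $\theta$ are microergodic \cite{Anderes,BK,Pillai}. Asymptotic normality of the ML estimator of $\sigma^2\theta^{2\nu}$ was proved by Ying \cite{Ying} for $d=1$, $\nu=1/2$, and then for $d\leq3$ and all $\nu$ in \cite{DZM,WL,KS}. Recent work treats ML with unknown smoothness on grids \cite{SW}, and estimators built from Fourier coefficients \cite{Cas}.

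Much less is known for CV. Bachoc, Lagnoux and Nguyen \cite{BLN} proved that the minimizer of the leave-one-out logarithmic score is strongly consistent and asymptotically normal when $d=1$, $\nu=1/2$ and the mesh of the design tends to zero. They found that its normalized asymptotic variance ranges over designs from $2$ to $4$. Their proof uses the tridiagonal inverse covariance matrix of the Ornstein--Uhlenbeck process, and they list the isotropic Mat\'ern model as an open case. Since then, the CV estimator of the variance has been studied for the Brownian kernel under misspecification \cite{NKKM}, and the order of its expectation has been found for Sobolev kernels on quasi-uniform designs \cite{KB}. We know of no fixed-domain central limit theorem for CV in the Mat\'ern model with $\nu\neq1/2$ or $d>1$.

We prove such a theorem for all $\nu>0$ and $d\leq3$, with a rate of convergence in Wasserstein distance. The observation points only have to be distinct. They may cluster at any speed or lie on a lower-dimensional set, and our constants do not depend on them. We also show that the restriction $d\leq3$ cannot be removed. For $d=1$ and $\nu=1/2$, our hypotheses on the design, the parameter set and the mean function are weaker than those of \cite{BLN}.

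The difficulty specific to CV is that the leave-one-out errors are correlated, whereas the innovations that make up the likelihood are independent. Their correlation matrix is the Gram matrix of the normalized Lagrange functions of kernel interpolation. Decay estimates for these functions, such as those of \cite{HNW}, require quasi-uniform points. We show instead that, in any set of design points, a fixed proportion of the Lagrange functions can be replaced by functions with disjoint supports, the same values on the design, and comparable Sobolev norms. The supports come from a decomposition theorem of Grigor'yan, Netrusov and Yau \cite{GNY}. We regard Taylor polynomials as a finite-dimensional obstruction to cutting off a Sobolev function, a point of view familiar from Whitney extension problems \cite{FIL}. The effect of a wrong range parameter is handled by simultaneous diagonalization, as was done for ML in \cite{DZM,WL}.

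Section \ref{sec:CV} defines the estimator. Sections \ref{sec:cons} and \ref{sec:AN} state the consistency and normality results, and Section \ref{sec:reg} adds an unknown mean. Section \ref{sec:ccl} lists what remains open. The proofs are gathered in Section \ref{sec:proofs}.

\section{The setting and the cross-validation estimators}\label{sec:CV}

Fix $d\geq1$ and $\nu>0$, and put $s=\nu+d/2$. The Mat\'ern covariance function is
\[
K_{\theta,\sigma^2}(x,x')=\sigma^2\frac{2^{1-\nu}}{\Gamma(\nu)}(\theta|x-x'|)^\nu\mathcal K_\nu(\theta|x-x'|)
=c\int_{\R^d}e^{\mathrm i\omega\cdot(x-x')}f_\theta(\omega)\,d\omega,
\]
where $\mathcal K_\nu$ is the modified Bessel function of the second kind and
\[
c=\sigma^2\theta^{2\nu},\qquad f_\theta(\omega)=\frac{\Gamma(s)}{\pi^{d/2}\Gamma(\nu)}(\theta^2+|\omega|^2)^{-s}.
\]
Let $Y$ be a centered Gaussian field on $[0,1]^d$ with covariance $K_{\theta_0,\sigma_0^2}$, and let $c_0=\sigma_0^2\theta_0^{2\nu}$. Any bounded domain reduces to this one by a change of scale. For each $n$ we observe $y=(Y(x_1),\dots,Y(x_n))'$ on a deterministic design $X=\{x_1,\dots,x_n\}$ of distinct points. The designs for different $n$ need not be related.

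Write the covariance matrix of $y$ under $K_{\theta,\sigma^2}$ as $cR_\theta$, and let $Q_\theta=R_\theta^{-1}$. Under this covariance, the error made in predicting $y_i$ from the other observations is $(Q_\theta y)_i/(Q_\theta)_{ii}$, and its variance is $c/(Q_\theta)_{ii}$ \cite{Dub}. The logarithmic score is therefore
\begin{equation}\label{eq:score}
S_n(\theta,\sigma^2)=\sum_{i=1}^n\left[\log\frac{c}{(Q_\theta)_{ii}}+\frac{(Q_\theta y)_i^2}{c\,(Q_\theta)_{ii}}\right].
\end{equation}
Let $J=[a,A]\times[b,B]$ with $0<a\leq A<\infty$ and $0<b\leq B<\infty$. We take any measurable choice
\[
(\hat\theta,\hat\sigma^2)\in\argmin_{J}S_n,\qquad \hat c=\hat\sigma^2\hat\theta^{2\nu}.
\]
The cases $b=B$ and $a=A$ give the estimators for which one parameter is held at a prescribed, possibly wrong, value. On $J$, the parameter $c$ ranges over $[c_-,c_+]=[ba^{2\nu},BA^{2\nu}]$.

Let $\Theta\subset(0,\infty)$ be a compact interval containing $[a,A]$ and $\theta_0$. We write $u\lesssim v$ for $u\leq Kv$, and $u\asymp v$ for $u\lesssim v\lesssim u$. The constant $K$ may depend on $d,\nu,J,\Theta,\theta_0,\sigma_0^2$ and on the order of a moment. It does not depend on $n$, on the design or on $\theta\in\Theta$. Finally, we set
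\[
\rho_n=\log(en)\ \text{ if } d=1,\qquad \rho_n=\log^2(en)\ \text{ if } d=2,\qquad \rho_n=n^{1-2/d}\ \text{ if } d\geq3.
\]

\section{Consistency}\label{sec:cons}

The correlation matrix of the leave-one-out errors under $K_{\theta,\sigma^2}$ is
\[
C_\theta=\left[\frac{(Q_\theta)_{ij}}{\sqrt{(Q_\theta)_{ii}(Q_\theta)_{jj}}}\right]_{1\leq i,j\leq n}.
\]
Its eigenvalues $\lambda_1(C_\theta)\geq\dots\geq\lambda_n(C_\theta)$ sum to $n$. The next theorem shows that no design can concentrate this sum on a few of them. It takes the place of the explicit matrix inverse used in \cite{BLN}.

\begin{theorem}[Correlation of the leave-one-out errors]\label{th:eig}
For all $d\geq1$, all $\nu>0$, every design and every $\theta\in\Theta$,
\[
\lambda_k(C_\theta)\lesssim\log(en/k),\qquad k=1,\dots,n.
\]
In particular $\tr(C_\theta^2)\lesssim n$ and $\tr(C_\theta^3)\lesssim n$.
\end{theorem}

\begin{theorem}[Consistency]\label{th:cons}
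Let $d\geq1$, $\nu>0$ and $c_0\in[c_-,c_+]$. For every $q\geq1$ and every design,
\[
\big(\E|\hat c-c_0|^q\big)^{1/q}\lesssim n^{-\min(1/2,\,2/d)}.
\]
Moreover $\hat c\to c_0$ almost surely, for every triangular array of designs.
\end{theorem}

The exponent is optimal in every dimension, by Theorem \ref{th:AN} and Proposition \ref{prop:dim} below.

\section{Asymptotic normality}\label{sec:AN}

Define
\begin{equation}\label{eq:tau}
\tau_n^2(\theta)=\frac2n\tr(C_\theta^2)=\frac2n\sum_{i,j=1}^n\frac{(Q_\theta)_{ij}^2}{(Q_\theta)_{ii}(Q_\theta)_{jj}},\qquad \tau_n=\tau_n(\theta_0).
\end{equation}
Let $d_W$ be the Wasserstein distance of order one.

\begin{theorem}[Central Limit Theorem]\label{th:AN}
Let $d\leq3$, $\nu>0$ and $c_-<c_0<c_+$. For every design,
\[
d_W\left(\frac{\sqrt n}{c_0\tau_n}(\hat c-c_0),\ \mathcal N(0,1)\right)\lesssim\frac{\rho_n}{\sqrt n}.
\]
Hence, for every triangular array of designs,
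\begin{equation}\label{eq:CLT}
\frac{\sqrt n}{\sigma_0^2\theta_0^{2\nu}\,\tau_n}\big(\hat\sigma^2\hat\theta^{2\nu}-\sigma_0^2\theta_0^{2\nu}\big)\xrightarrow[n\to\infty]{\mathcal D}\mathcal N(0,1).
\end{equation}
\end{theorem}

\begin{remark}
The condition on $J$ is necessary, because $\hat c-c_0$ has a constant sign without it. For $\nu=1/2$ it reads $ab<\theta_0\sigma_0^2<AB$, while \cite{BLN} requires $\theta_0\sigma_0^2$ to lie strictly between $aB$ and $Ab$.
\end{remark}

The following proposition shows that the rate in \eqref{eq:CLT} is always $\sqrt n$. It also shows that $\tau_n$ may be replaced there by the computable quantity $\tau_n(\hat\theta)$.

\begin{proposition}\label{prop:tau}
For all $d$ and $\nu$ and every design,
\[
2\leq\tau_n^2\lesssim1,\qquad \sup_{\theta\in\Theta}|\tau_n^2(\theta)-\tau_n^2|\lesssim\frac{\rho_n\log(en)}{n}.
\]
\end{proposition}

The lower bound is the asymptotic variance of ML \cite{KS}. It is sharp for all $d$ and $\nu$, but the upper bound $4$ of \cite{BLN} does not carry over to smoother fields.

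\begin{proposition}\label{prop:designs}
Let $d\geq1$, $\nu>0$ and $N=\binom{\lceil\nu\rceil-1+d}{d}$.

(i) There is a triangular array of designs for which $\tau_n^2\to2$.

(ii) There is a triangular array of designs for which $\liminf\tau_n^2\geq2(N+1)$.
\end{proposition}

\begin{remark}
For $d=1$ and $\nu=1/2$, let $\Delta_i$ be the gaps between the ordered points and put $r_i=\Delta_{i+1}/(\Delta_i+\Delta_{i+1})$. The matrix $C_{\theta_0}$ is then tridiagonal, and \eqref{eq:tau} becomes
\[
\tau_n^2=\frac2n\sum_{i=3}^{n-1}\big[1+2r_i(1-r_{i-1})\big]+O(1/n).
\]
This agrees with the variance in \cite{BLN} up to $o(1)$. The designs of Proposition \ref{prop:designs} are modeled on their two extremal designs: a rapidly converging sequence for (i), and tight clusters for (ii).
\end{remark}

Finally, Theorem \ref{th:AN} covers all the dimensions in which it is true.

\begin{proposition}\label{prop:dim}
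Let $d\geq4$, $\nu>0$, $a=A<\theta_0$ and $c_-<c_0<c_+$. For the regular grids $X=\{0,h,\dots,1\}^d$ and $n$ large enough, $c_0-\E\hat c\asymp n^{-2/d}$. The convergence \eqref{eq:CLT} fails along these grids.
\end{proposition}

\section{Extension to regression models}\label{sec:reg}

Suppose now that we observe $z=F\beta_0+y$, where $\beta_0\in\R^p$ is unknown and $F$ is a known $n\times p$ matrix, typically the values of $p$ functions on $X$. We keep $p$ fixed and allow our constants to depend on it. As in \cite{BLN}, each $z_i$ is predicted from the other observations by the best linear unbiased predictor. By \cite{Dub}, the resulting score is \eqref{eq:score} with $y$ replaced by $z$ and $Q_\theta$ replaced by
\[
\bar Q_\theta=Q_\theta-Q_\theta F(F'Q_\theta F)^{-1}F'Q_\theta.
\]
Let $(\check\theta,\check\sigma^2)$ minimize this score over $J$, and put $\check c=\check\sigma^2\check\theta^{2\nu}$.

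\begin{theorem}[Consistency and Central Limit Theorem]\label{th:reg}
Assume that $F$ still has rank $p$ after any one of its rows is deleted. Then Theorems \ref{th:cons} and \ref{th:AN} hold for $\check c$, with the same $\tau_n$ and with constants that do not depend on $F$.
\end{theorem}

The rank condition says only that the leave-one-out predictors are defined. In \cite{BLN}, the regressors are assumed to be twice continuously differentiable.

\section{Concluding remarks}\label{sec:ccl}

For Mat\'ern fields of known smoothness in dimension at most three, CV estimates the microergodic parameter at the same rate as ML, whatever the design. Its loss of efficiency is the bounded factor $\tr(C_{\theta_0}^2)/n$, which can be evaluated from the design.

Three questions are not settled here. We do not determine the largest possible value of $\limsup\tau_n^2$, beyond showing that it is finite and at least $2(N+1)$. We do not decide whether the logarithm in Theorem \ref{th:eig} is needed; its removal would not change \eqref{eq:CLT}. For $d\geq4$, Proposition \ref{prop:dim} concerns a misspecified range, and we do not describe the limit law of $(\hat\theta,\hat c)$ when $a<\theta_0<A$.

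\section{Proofs}\label{sec:proofs}

\subsection{Notation and auxiliary results}

We use the Fourier transform $\hat f(\omega)=\int f(x)e^{-\mathrm i\omega\cdot x}dx$. Let $H$ be the real Sobolev space $H^s(\R^d)$, with
\[
\|f\|^2=\int(1+|\omega|^2)^s|\hat f(\omega)|^2d\omega,\qquad [f]^2=\int|\omega|^{2s}|\hat f(\omega)|^2d\omega.
\]
It embeds in the H\"older space $C^\gamma$ for every $\gamma<\nu$. We fix an integer $m>s$ and a smooth function $\zeta$ with $\zeta(x)=1$ for $|x|\leq1$ and $\zeta(x)=0$ for $|x|\geq2$. Since $f_\theta\asymp(1+|\omega|^2)^{-s}$, the Fourier description of the reproducing kernel Hilbert space \cite[Ch.~10]{Wend} gives, for $v\in\R^n$,
\begin{equation}\label{eq:rkhs}
v'Q_\theta v\asymp\min\{\|f\|^2:\ f\in H,\ f(x_i)=v_i\text{ for all }i\}.
\end{equation}

For a matrix $M$, let $\sv_1(M)\geq\sv_2(M)\geq\dots$ be the singular values and $\|M\|_1$ their sum. We use Horn's inequality \cite[Sec.~3.3]{HJ}, which says that the sum of the singular values of a product is at most the sum over $k$ of the products of the $k$-th singular values of the factors. If $\eta$ is a centered Gaussian vector whose covariance matrix has norm $\lesssim1$, then the singular value decomposition and H\"older's inequality give
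\begin{equation}\label{eq:quad}
\|\eta'M\eta\|_{L^q}\lesssim\|M\|_1.
\end{equation}
We also need the Euclidean case of \cite[Theorem 1.1]{GNY}.

\begin{lemma}[Grigor'yan, Netrusov and Yau]\label{lem:GNY}
There is $\gamma_d>0$ with the following property. For every finite non-atomic Borel measure $\mu$ on $\R^d$ and every integer $k\geq1$, there are $k$ sets of the form $\mathcal A=\{x:r\leq|x-z_0|<R\}$, with $0\leq r<R<\infty$, such that each satisfies $\mu(\mathcal A)\geq\gamma_d\,\mu(\R^d)/k$ and the sets $2\mathcal A=\{x:r/2\leq|x-z_0|<2R\}$ are pairwise disjoint.
\end{lemma}

\begin{lemma}\label{lem:disjoint}
If $g_1,\dots,g_k\in H$ and the sets $\{g_j\neq0\}$ are pairwise disjoint, then $\|\sum_jg_j\|^2\lesssim\sum_j\|g_j\|^2$, with a constant independent of $k$.
\end{lemma}

\begin{proof}
Let $\Delta_h^m$ be the finite difference of order $m$ and step $h$. By Plancherel's formula,
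\[
\|f\|^2\asymp\int f^2+\iint|\Delta_h^mf(x)|^2|h|^{-d-2s}\,dx\,dh.
\]
For given $(x,h)$, at most $m+1$ of the numbers $\Delta_h^mg_j(x)$ are nonzero. The Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{lemma}\label{lem:range}
For $j=0,1,2$, let $M_j=R_\theta^{1/2}(\partial_\theta^jQ_\theta)R_\theta^{1/2}$. Then $M_0=I$, and $\sv_k(M_j)\lesssim k^{-2/d}$ for $j=1,2$.
\end{lemma}

\begin{proof}
For $v\in\R^n$, let $\hat v(\omega)=\sum_iv_ie^{-\mathrm i\omega\cdot x_i}$. For distributions supported in $[0,1]^d$, the Sobolev norms on $\R^d$ and on the torus $\R^d/(2\pi\mathbb Z)^d$ are equivalent. Since $|\partial_\theta^jf_\theta|\lesssim(1+|\omega|^2)^{-s-1}$ for $j=1,2$, we obtain
\[
v'R_\theta v\asymp\sum_{l\in\mathbb Z^d}\frac{|\hat v(l)|^2}{(1+|l|^2)^{s}},\qquad
|v'(\partial^j_\theta R_\theta)v|\lesssim\sum_{l\in\mathbb Z^d}\frac{|\hat v(l)|^2}{(1+|l|^2)^{s+1}}.
\]
Thus $|v'(\partial^j_\theta R_\theta)v|\lesssim v'R_\theta v$ for all $v$. We gain a factor $(1+l_0)^{-2}$ on the subspace where $\hat v(l)=0$ for $|l|_\infty\leq l_0$, whose codimension is at most $(2l_0+1)^d$. Let $\tilde M_j=R_\theta^{-1/2}(\partial^j_\theta R_\theta)R_\theta^{-1/2}$. The min-max principle, applied to $\tilde M_j$ and $-\tilde M_j$, gives $\sv_k(\tilde M_j)\lesssim k^{-2/d}$. The lemma follows from $M_1=-\tilde M_1$ and $M_2=2\tilde M_1^2-\tilde M_2$.
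\end{proof}

\subsection{Proof of Theorem \ref{th:eig}}\label{ssec:eig}

A fixed dilation changes the right-hand side of \eqref{eq:rkhs} by a bounded factor. We may therefore assume, in this section and the next one, that $\diam X\leq1/2$. Let
\[
V=\{f\in H:\ f=0\text{ on }X\}.
\]
Let $\psi_i$ be the function of least norm in $H$ that equals $1$ at $x_i$ and $0$ at the other points of $X$. Put $u_i=\psi_i/\|\psi_i\|$. By \eqref{eq:rkhs}, we have $(Q_\theta)_{ii}\asymp\|\psi_i\|^2$.

For $z\in\R^d$ and $t\in\mathbb Z$, \emph{shell $t$} around $z$ is the set $\{x:2^{-t}\leq|x-z|<2^{1-t}\}$. By a \emph{ring} we mean the union of the shells $t_-,\dots,t_+$ around some point, where $0\leq t_-<t_+$. The ring \emph{carries an $L$-chain} of $S\subset X$ if there are $L$ points of $S$ in shells $t_1,\dots,t_L$, with $t_-<t_1<\dots<t_L<t_+$, such that
\begin{equation}\label{eq:chain}
\begin{split}
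\text{either}\quad&t_{j+1}-t_-\geq4(t_j-t_-)\quad\text{for all }j<L,\\
\text{or}\quad&t_+-t_j\geq4(t_+-t_{j+1})\quad\text{for all }j<L.
\end{split}
\end{equation}
The next two lemmas are proved in Section \ref{ssec:lem}.

\begin{lemma}\label{lem:pack}
For every $L$ there is an integer $n_0=n_0(d,L)$ such that, for every $S\subset X$, there are $\lfloor|S|/n_0\rfloor$ pairwise disjoint rings, each carrying an $L$-chain of $S$.
\end{lemma}

\begin{lemma}\label{lem:loc}
There is $L=L(d,\nu)$ with the following property. If a ring $\Omega$ carries an $L$-chain of $X$, then for some point $x_i$ of this chain there is $g_i\in H$ such that
\[
g_i=u_i\text{ on }X,\qquad g_i=0\text{ outside }\Omega,\qquad\|g_i\|\lesssim1.
\]
\end{lemma}

Take $L$ and $n_0$ from these lemmas, and identify points of $X$ with their indices. We claim the following.

\begin{quote}
$(\ast)$ Every nonempty $S\subset X$ has a subset $S'$ with $|S'|\geq|S|/(2n_0)$ such that $w'C_\theta w\lesssim|w|^2$ for all $w\in\R^n$ supported on $S'$.
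\end{quote}

If $|S|<n_0$, a single point will do. Otherwise, we apply Lemma \ref{lem:loc} in each ring given by Lemma \ref{lem:pack}, and let $S'$ consist of the selected points. For $w$ supported on $S'$, the function
\[
f=\sum_{i\in S'}w_i\,(Q_\theta)_{ii}^{-1/2}\,\|\psi_i\|\,g_i
\]
takes the value $w_i(Q_\theta)_{ii}^{-1/2}$ at $x_i$ for every $i\leq n$. By \eqref{eq:rkhs} and Lemma \ref{lem:disjoint}, $w'C_\theta w\lesssim\|f\|^2\lesssim|w|^2$. This proves $(\ast)$.

Now apply $(\ast)$ to $X$, then to the remaining points, and so on. This produces disjoint sets $S_1,S_2,\dots$, which we take to be empty once $X$ is exhausted. After $j$ steps, at most $ne^{-j/(2n_0)}$ points remain. For $j=1+\lfloor2n_0\log(n/k)\rfloor$, this number is less than $k$. If $w$ is supported on $S_1\cup\dots\cup S_j$, the triangle inequality for the norm $(w'C_\theta w)^{1/2}$ and the Cauchy--Schwarz inequality give $w'C_\theta w\lesssim j|w|^2$. These vectors form a subspace of codimension at most $k-1$, so $\lambda_k(C_\theta)\lesssim j\lesssim\log(en/k)$. The trace bounds follow from $\sum_{k\leq n}\log^3(en/k)\lesssim n$. \qed

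\subsection{Proofs of the lemmas of Section \ref{ssec:eig}}\label{ssec:lem}

\begin{proof}[Proof of Lemma \ref{lem:pack}]
We use the following fact twice. For every $l$, a finite set $E\subset\R^d$ with sufficiently many points, in terms of $d$ and $l$, contains points $z,z_1,\dots,z_l$ with
\begin{equation}\label{eq:lac}
0<|z_{j+1}-z|\leq|z_j-z|/4,\qquad j<l.
\end{equation}
Indeed, a set can be split into a bounded number of parts whose diameters are at least $8$ times smaller than its own. Keeping the most populated part each time, we get $E=E_1\supset\dots\supset E_l$ with $|E_l|\geq2$ and $\diam E_{j+1}\leq\diam E_j/8$. It remains to take $z\in E_l$, and $z_j\in E_j$ with $|z_j-z|\geq\diam E_j/2$.

We may assume that $k=\lfloor|S|/n_0\rfloor\geq1$. Let $100\varepsilon$ be the smallest distance between two points of $S$. Let $\mu$ be the sum of the uniform probability measures on the balls of radius $\varepsilon$ centered on $S$. Apply Lemma \ref{lem:GNY}, and let $\mathcal A$ be one of the $k$ sets obtained, with center $z_0$ and radii $r,R$. It suffices to find a ring inside $2\mathcal A$ that carries an $L$-chain of $S$.

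At least $\gamma_dn_0$ of the small balls meet $\mathcal A$, and at most one of their centers is within $20\varepsilon$ of $z_0$. The other centers form a set $E\subset S$ on which
\[
x\neq z_0,\qquad 0.9\,r\leq|x-z_0|\leq1.1\,R.
\]
Apply \eqref{eq:lac} to $E$, and put $\varrho=|z-z_0|$. All but at most three of the $z_j$ belong to one of the classes
\[
|z_j-z|\leq\varrho/4,\qquad |z_j-z|\geq10\varrho.
\]
Keep the larger class. If $z_j$ and $z_{j'}$ belong to it and $|z_{j'}-z|\leq|x-z|\leq|z_j-z|$, then $x\in2\mathcal A$. For the first class, this follows from $3\varrho/4\leq|x-z_0|\leq5\varrho/4$. For the second, it follows from
\[
9\varrho\leq|x-z_0|\leq1.1\,|z_j-z|\leq\frac{1.1}{0.9}\,|z_j-z_0|<2R.
\]

The points that we kept lie in distinct shells around $z$. The indices of these shells are positive because $\diam X\leq1/2$. Delete the smallest and the largest index, and call $\mathcal T$ the set of the others. Every shell with index between $\min\mathcal T$ and $\max\mathcal T$ is contained in $2\mathcal A$.

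By choosing $n_0$ large, we can make $|\mathcal T|$ large enough to apply \eqref{eq:lac} to $\mathcal T\subset\R$ with $l=2L+1$. We obtain $t^*\in\mathcal T$ and $L+1$ elements of $\mathcal T$ on the same side of $t^*$, whose distances to $t^*$ increase by factors of at least $4$. Use $t^*$ and the farthest of these elements as the two ends $t_-<t_+$ of the ring. The other $L$ elements satisfy \eqref{eq:chain}.
\end{proof}

To prove Lemma \ref{lem:loc}, we place the center of the ring at the origin. Choose a smooth function $\varphi$, compactly supported in $\{1<|x|<2\}$, with integral $1$ and with vanishing moments of orders $1,\dots,m$. It exists because monomials are linearly independent on any open set. For $t\geq0$, put
\[
\zeta_t(x)=\zeta(2^tx),\qquad\varphi_t(x)=2^{td}\varphi(2^tx).
\]
Then $\zeta_t=0$ on the shells of index less than $t$, and $\zeta_t=1$ on the shells of index greater than $t$. For $g\in H$, let $P_tg$ be the Taylor polynomial of degree $\lfloor\nu\rfloor$ of $g*\varphi_t$ at the origin. It depends only on the restriction of $g$ to shell $t$.

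The next lemma allows us to cut off $g$ at bounded cost when two of these polynomials vanish. The averaging over $I$ and the condition \eqref{eq:chain} are there to handle integer values of $\nu$.

\begin{lemma}\label{lem:cut}
There is $K_1=K_1(d,\nu)\geq1$ with the following property. Let $0\leq t_-<t_+$, and let $g\in H$ satisfy $P_{t_-}g=P_{t_+}g=0$. Let $I$ be a nonempty set of integers in $[t_-,t_+]$ such that $\min(t-t_-,t_+-t)\leq2|I|$ for all $t\in I$. Then $\chi_I=|I|^{-1}\sum_{t\in I}\zeta_t$ satisfies
\[
\|\chi_Ig\|\leq K_1\|g\|.
\]
\end{lemma}

\begin{proof}
For a polynomial $P$ of degree at most $\nu$, put $|P|_t=\sum_{|\alpha|\leq\nu}2^{t(\nu-|\alpha|)}|\partial^\alpha P(0)|$. We prove three estimates.

(i) \emph{For $t\geq0$, we have $\|\zeta_t(g-P_tg)\|\lesssim\|g\|$.} Let $G(x)=2^{t\nu}g(2^{-t}x)$, so that $[G]=[g]$. The inverse change of scale does not increase $\|\cdot\|$. It is therefore enough to show that $\|\zeta(G-P_0G)\|\lesssim[G]$.

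Since $|1-\hat\varphi(\omega)|\lesssim\min(1,|\omega|^{m+1})$, we have $\|G-G*\varphi\|\lesssim[G]$, and multiplication by $\zeta$ is bounded on $H$. For $\nu<|\alpha|\leq m$, the Cauchy--Schwarz inequality gives
\[
\sup|\partial^\alpha(G*\varphi)|\lesssim[G]\Big(\int|\omega|^{2|\alpha|-2s}|\hat\varphi(\omega)|^2d\omega\Big)^{1/2}\lesssim[G].
\]
By Taylor's formula, the derivatives of $G*\varphi-P_0G$ up to order $m$ are $\lesssim[G]$ on $\{|x|\leq2\}$. Hence $\|\zeta(G*\varphi-P_0G)\|\lesssim[G]$, which proves (i).

(ii) \emph{For $t\in I$, we have $|P_tg|_t^2\lesssim|I|\,\|g\|^2$.} For any $t<t'$,
\[
|\hat\varphi(2^{-t}\omega)-\hat\varphi(2^{-t'}\omega)|\lesssim\min\big\{(2^{-t}|\omega|)^{m+1},\ 1,\ 2^{t'}/|\omega|\big\}.
\]
The Cauchy--Schwarz inequality and integration in polar coordinates then give
\begin{align*}
|\partial^\alpha(P_tg-P_{t'}g)(0)|^2
&\lesssim\|g\|^2\int|\omega|^{2|\alpha|-2s}|\hat\varphi(2^{-t}\omega)-\hat\varphi(2^{-t'}\omega)|^2d\omega\\
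&\lesssim\|g\|^2\times\begin{cases}2^{2t(|\alpha|-\nu)}&\text{if }|\alpha|<\nu,\\ t'-t&\text{if }|\alpha|=\nu.\end{cases}
\end{align*}
For $|\alpha|<\nu$, compare $P_tg$ with $P_{t_+}g=0$. For $|\alpha|=\nu$, compare it with $P_{t_-}g=0$ or $P_{t_+}g=0$, whichever index is closer to $t$. This proves (ii).

(iii) \emph{For polynomials $P^{(t)}$ of degree at most $\nu$, we have $\|\sum_{t\in I}\zeta_tP^{(t)}\|^2\lesssim\sum_{t\in I}|P^{(t)}|_t^2$.} The modulus of the Fourier transform of $\zeta_tP^{(t)}$ is
\[
\lesssim|P^{(t)}|_t\,2^{-t(\nu+d)}(1+2^{-t}|\omega|)^{-2s-d-1}.
\]
Since $2s+d=2(\nu+d)$, it follows that, for $0\leq t\leq t'$,
\[
|\langle\zeta_tP^{(t)},\zeta_{t'}P^{(t')}\rangle_H|\lesssim2^{-(t'-t)(\nu+d)}|P^{(t)}|_t|P^{(t')}|_{t'}.
\]
Summing over $t$ and $t'$ proves (iii).

The three estimates give
\[
\|\chi_Ig\|\leq\frac1{|I|}\sum_{t\in I}\|\zeta_t(g-P_tg)\|+\frac1{|I|}\Big\|\sum_{t\in I}\zeta_tP_tg\Big\|\lesssim\|g\|.\qedhere
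\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
Let $\ell(f)=(P_{t_-}f,P_{t_+}f)$. This map takes values in a space of dimension $D=2\binom{\lfloor\nu\rfloor+d}{d}$. We have $\ell(V)=\ell(H)$. Otherwise, some nonzero functional given by integration against a smooth function would vanish on $V$. It would then be a combination of point evaluations, which is impossible. We can thus define
\[
\Lambda(f)=\min\{\|h\|:\ h\in V,\ \ell(h)=\ell(f)\}.
\]
This is a seminorm on $H$, and it induces a norm on $H/\ker\ell$, a space of dimension at most $D$.

Choose $L>(1+8K_1)^D$, and number the points of the chain $x_1,\dots,x_L$, with $x_j$ in shell $t_j$. We claim that
\begin{equation}\label{eq:claim}
\Lambda(u_i)\leq8K_1\quad\text{for some }i\leq L.
\end{equation}
Suppose not, and let $v_j=u_j/\Lambda(u_j)$. Then $\Lambda(v_j)=1$ and $\|v_j\|\leq1/(8K_1)$. By comparing volumes, the unit sphere of a normed space of dimension at most $D$ contains at most $(1+2/\delta)^D$ points at mutual distances greater than $\delta$. Hence there are $j<l$ with $\Lambda(v_l-v_j)\leq1/(4K_1)$. This means that, for some $h\in V$, the function $g=v_l-v_j-h$ satisfies
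\[
\ell(g)=0,\qquad\|g\|\leq\frac1{2K_1}.
\]

Take $I=\{t_j+1,\dots,t_l-1\}$. In the first case of \eqref{eq:chain}, we have $t_l-t_-\geq4(t_j-t_-)\geq4$, so $|I|\geq(t_l-t_-)/2$. In the second case we have, in the same way, $|I|\geq(t_+-t_j)/2$. Lemma \ref{lem:cut} therefore applies, and $\|\chi_Ig\|\leq1/2$.

The function $\chi_I$ equals $0$ on shells $t_-$ and $t_j$, and equals $1$ on shells $t_l$ and $t_+$. Consider $w=v_l-\chi_Ig$. It vanishes at $x_l$, where $\chi_I=1$ and $g=v_l$. It vanishes at $x_j$, where $\chi_I=0$ and $v_l=0$. It vanishes at every other point of $X$, where $g=v_l=0$. Thus $w\in V$. Moreover $\ell(\chi_Ig)=(0,P_{t_+}g)=0$, so $\ell(w)=\ell(v_l)$. We obtain
\[
1=\Lambda(v_l)\leq\|w\|\leq\frac18+\frac12,
\]
a contradiction. This proves \eqref{eq:claim}.

For $i$ as in \eqref{eq:claim}, choose $h\in V$ with $\ell(h)=\ell(u_i)$ and $\|h\|\leq8K_1$, and put
\[
g_i=(\zeta_{t_-}-\zeta_{t_+})(u_i-h).
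\]
The first factor vanishes outside $\Omega$ and equals $1$ at $x_i$. The second agrees with $u_i$ on $X$, and so vanishes on $X\setminus\{x_i\}$. Hence $g_i=u_i$ on $X$. Lemma \ref{lem:cut}, applied with $I=\{t_-\}$ and with $I=\{t_+\}$, gives $\|g_i\|\leq2K_1(1+8K_1)$.
\end{proof}

\subsection{Proof of Theorems \ref{th:cons} and \ref{th:AN}}\label{ssec:stat}

Write $S_n(\theta,\sigma^2)=n\log c-\Phi(\theta)+\Psi(\theta)/c$, where
\[
\Phi(\theta)=\sum_{i=1}^n\log(Q_\theta)_{ii},\qquad\Psi(\theta)=\sum_{i=1}^n\frac{(Q_\theta y)_i^2}{(Q_\theta)_{ii}}.
\]
We first show that these two functions vary little with $\theta$.

\begin{lemma}\label{lem:rem}
The variable $\mathcal E_n=\sup_\Theta(|\partial_\theta\Phi|+|\partial_\theta\Psi|)$ satisfies $\|\mathcal E_n\|_{L^q}\lesssim\rho_n$ for every $q\geq1$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta$. Let $\eta=R_\theta^{-1/2}y$, whose covariance matrix has norm $\lesssim1$. Let $U=R_\theta^{-1/2}\diag((Q_\theta)_{ii}^{-1/2})$. Its columns $\bu_i$ are unit vectors, and $U'U=C_\theta$. With the matrices $M_j$ of Lemma \ref{lem:range},
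\[
\frac{(\partial_\theta^jQ_\theta\,y)_i}{\sqrt{(Q_\theta)_{ii}}}=\bu_i'M_j\eta,\qquad
b_{ij}:=\frac{\partial_\theta^j(Q_\theta)_{ii}}{(Q_\theta)_{ii}}=\bu_i'M_j\bu_i.
\]
For $j=1,2$ we have $|b_{ij}|\lesssim1$. By Horn's inequality, Theorem \ref{th:eig} and Lemma \ref{lem:range},
\begin{equation}\label{eq:trace}
\sum_i|b_{ij}|\leq\|U'M_jU\|_1\lesssim\sum_{k=1}^nk^{-2/d}\log(en/k)\lesssim\rho_n.
\end{equation}
In particular $|\partial_\theta\Phi|=|\sum_ib_{i1}|\lesssim\rho_n$.

By Leibniz's rule, each of $\partial_\theta\Psi$ and $\partial^2_\theta\Psi$ is a fixed linear combination of terms
\[
\sum_i\Gamma_{ii}(\bu_i'M_j\eta)(\bu_i'M_{j'}\eta)=\eta'M_jU\Gamma U'M_{j'}\eta,\qquad0\leq j,j'\leq2.
\]
Here $\Gamma$ is diagonal, and $\Gamma_{ii}$ is a product of at most two factors $b_{i1}$, $b_{i2}$. This product is nonempty when $j=j'=0$, and in that case $\|U\Gamma U'\|_1\leq\sum_i|\Gamma_{ii}|\lesssim\rho_n$. In the other cases, Horn's inequality gives $\|M_jU\Gamma U'M_{j'}\|_1\lesssim\rho_n$, as in \eqref{eq:trace}.

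By \eqref{eq:quad}, both derivatives have $L^q$ norm $\lesssim\rho_n$, uniformly in $\theta$. We conclude with Minkowski's inequality and the bound $\sup_\Theta|\partial_\theta\Psi|\leq|\partial_\theta\Psi(\theta_0)|+\int_\Theta|\partial_\theta^2\Psi|$.
\end{proof}

Let $\tilde c=\Psi(\theta_0)/n$, and let $\pi(\cdot)$ be the projection of $\R$ onto $[c_-,c_+]$. We next show that
\begin{equation}\label{eq:approx}
|\hat c-\pi(\tilde c)|\lesssim\mathcal E_n/n.
\end{equation}
We have
\[
\sigma^2\partial_{\sigma^2}S_n=n-\frac\Psi c,\qquad
\theta\,\partial_\theta S_n=2\nu\Big(n-\frac\Psi c\Big)+\theta\Big(\frac{\partial_\theta\Psi}c-\partial_\theta\Phi\Big).
\]
Suppose that $\hat c<\pi(\tilde c)$. Then $\hat c<c_+$, so $\hat\sigma^2<B$ or $\hat\theta<A$. The corresponding partial derivative is nonnegative at the minimizer. In both cases $\Psi(\hat\theta)/n-\hat c\lesssim\mathcal E_n/n$. Also $|\Psi(\hat\theta)-\Psi(\theta_0)|\lesssim\mathcal E_n$, and $\pi(\tilde c)\leq\tilde c$ because $\pi(\tilde c)>c_-$. This gives \eqref{eq:approx}. The case $\hat c>\pi(\tilde c)$ is symmetric.

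Let $\lambda_k=\lambda_k(C_{\theta_0})$. Since $\sum_k\lambda_k=n$, there are independent standard Gaussian variables $\xi_k$ such that
\[
\tilde c-c_0=\frac{c_0}n\sum_{k=1}^n\lambda_k(\xi_k^2-1).
\]
The variance of this sum is $c_0^2\tau_n^2/n$, which is $\lesssim1/n$ by Theorem \ref{th:eig}. All $L^q$ norms of Gaussian polynomials of degree two are equivalent, so $\|\tilde c-c_0\|_{L^q}\lesssim n^{-1/2}$.

If $c_0\in[c_-,c_+]$, then $|\pi(\tilde c)-c_0|\leq|\tilde c-c_0|$. By \eqref{eq:approx} and Lemma \ref{lem:rem},
\[
\|\hat c-c_0\|_{L^q}\lesssim n^{-1/2}+\rho_n/n\lesssim n^{-\min(1/2,\,2/d)}.
\]
Almost sure convergence follows from the Borel--Cantelli lemma, on taking $q$ large. This proves Theorem \ref{th:cons}.

If $c_0\in(c_-,c_+)$, then for every real $v$,
\begin{equation}\label{eq:proj}
|\pi(v)-v|\leq\frac{(v-c_0)^2}{\min(c_0-c_-,\,c_+-c_0)}.
\end{equation}
Hence $\E|\hat c-\tilde c|\lesssim\rho_n/n$. For a sum of independent centered variables with total variance one, the distance $d_W$ to $\mathcal N(0,1)$ is at most a universal constant times the sum of the third absolute moments \cite[Ch.~4]{CGS}. Since $\sum_k\lambda_k^2\geq n$, Theorem \ref{th:eig} gives
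\[
d_W\left(\frac{\sqrt n}{c_0\tau_n}(\tilde c-c_0),\ \mathcal N(0,1)\right)\lesssim\frac{\sum_k\lambda_k^3}{(\sum_k\lambda_k^2)^{3/2}}\lesssim\frac1{\sqrt n}.
\]
Replacing $\tilde c$ by $\hat c$ changes this distance by $\lesssim\rho_n/\sqrt n$, which tends to zero when $d\leq3$. This proves Theorem \ref{th:AN}. \qed

\subsection{Proof of Propositions \ref{prop:tau}, \ref{prop:designs} and \ref{prop:dim}}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
The diagonal terms of \eqref{eq:tau} give the lower bound, and Theorem \ref{th:eig} gives the upper bound. With $\Gamma=\diag(b_{i1})$, we have
\[
\partial_\theta C_\theta=U'M_1U-\tfrac12(\Gamma C_\theta+C_\theta\Gamma).
\]
Since $(C_\theta^2)_{ii}\leq\lambda_1(C_\theta)$, it follows from \eqref{eq:trace} that
\[
|\partial_\theta\tr(C_\theta^2)|\leq2\lambda_1(C_\theta)\Big(\|U'M_1U\|_1+\sum_i|b_{i1}|\Big)\lesssim\rho_n\log(en).
\]
Integrating over $\theta$ finishes the proof.
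\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:designs}]
Let $\kappa=\lceil\nu\rceil$, $Q=Q_{\theta_0}$ and $C=C_{\theta_0}$. In both parts, $n$ is fixed and large while the design is constructed.

(i) Take $x_j=(\varepsilon_j,0,\dots,0)$. We choose $\varepsilon_1,\varepsilon_2,\dots$ in this order, with $0<\varepsilon_{j+1}\leq\varepsilon_j/2$. The limits below, as $\varepsilon_j\to0$, are uniform in the later points.

On the first axis, $Y$ has a spectral density $f\asymp(1+\omega^2)^{-\nu-1/2}$ on $\R$. For $j\leq n-\kappa$, let $D_j$ be the divided difference of order $\kappa$ of $Y$ at $\varepsilon_j,\dots,\varepsilon_{j+\kappa}$, and let $v_j$ be its standard deviation. It is represented in $L^2(f)$ by the same divided difference $d_j(\omega)$ of $x\mapsto e^{\mathrm i\omega x}$. The Hermite--Genocchi formula and the recursion for divided differences give
\[
|d_j(\omega)|\lesssim\min(|\omega|^\kappa,\ |\omega|^{\kappa-1}/\varepsilon_j),\qquad d_j(\omega)\to(\mathrm i\omega)^\kappa/\kappa!\quad\text{as }\varepsilon_j\to0.
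\]
Now $|\omega|^{\kappa-1}\in L^2(f)$ and $|\omega|^\kappa\notin L^2(f)$. Fatou's lemma and dominated convergence give $v_j\to\infty$ and $\varepsilon_jv_j\to0$. In particular, we may assume that all $v_j\geq1$. Splitting the integral at a large frequency, we also obtain
\[
v_j^{-1}\int|d_j(\omega)|\,(1+|\omega|)^{\kappa-1}f(\omega)\,d\omega\to0.
\]
The function $(1+|\omega|)^{\kappa-1}$ dominates each $d_l$ with $l<j$, up to a factor $\lesssim1/\varepsilon_l$ that is already fixed. It also dominates the functions representing the divided differences of orders $0,\dots,\kappa-1$ formed from the last $\kappa$ points. These differences span the last $\kappa$ observations, and their covariance matrix has an invertible limit as $\varepsilon_1\to0$. Therefore the conditional covariance matrix $\Sigma$ of $(D_j/v_j)_{j\leq n-\kappa}$, given the last $\kappa$ observations, can be made arbitrarily close to the identity.

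For $i,j\leq n-\kappa$, let $T_{ji}$ be the coefficient of $y_i$ in $D_j/v_j$. The leading block of $Q$ of size $n-\kappa$ is $c_0T'\Sigma^{-1}T$. We have $T_{ji}=0$ for $j>i$, and
\[
|T_{ii}|\geq\varepsilon_i^{-\kappa}/v_i,\qquad|T_{ji}|\lesssim\varepsilon_i^{1-\kappa}/\varepsilon_{i-1}\quad\text{for }j<i.
\]
Since $\varepsilon_iv_i\to0$, the ratios $T_{ji}/T_{ii}$ with $j<i$ can be made arbitrarily small as well. The leading block of $C$ is then so close to the identity that the sum of its squared entries is at most $n$. The last $\kappa$ rows and columns contribute at most $2\kappa\lambda_1(C)\lesssim\log(en)$ to $\tr(C^2)$. Hence $\tau_n^2\leq2+O(\log(n)/n)$.

(ii) The polynomials of degree at most $\kappa-1$ form a space of dimension $N$. Choose generic points $z_0,\dots,z_N$, so that any $N$ of them are unisolvent for this space. Form $\lfloor n/(N+1)\rfloor$ clusters $\{z+\varepsilon z_0,\dots,z+\varepsilon z_N\}$ around distinct fixed centers $z\in(0,1)^d$, and put the remaining points at other fixed locations. We let $\varepsilon\to0$, and allow the constants to depend on $n$.

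Consider the vectors $v$ supported on one cluster, with entries $P(z_i)$ for some polynomial $P$ of degree at most $\kappa-1$. They form a space of dimension $N$. In \eqref{eq:rkhs}, take the product of $P((x-z)/\varepsilon)$ with a fixed cutoff around $z$. This gives $v'Qv=O(\varepsilon^{-2(\kappa-1)})|v|^2$.

Next, fix $\gamma\in(\kappa-1,\nu)$. Suppose that $g\in H$ equals $1$ at one point of the cluster and $0$ at the $N$ others. Its Taylor polynomial of degree $\kappa-1$ at $z$ is $O(\varepsilon^\gamma\|g\|)$ at these $N$ points, and hence on the whole cluster by unisolvence. Thus $1=O(\varepsilon^\gamma\|g\|)$, and \eqref{eq:rkhs} shows that $1/Q_{ii}=O(\varepsilon^{2\gamma})$ on the cluster.

The block of $C$ corresponding to the cluster therefore has $N$ eigenvalues that tend to zero. Its trace is $N+1$, so the sum of its squared entries tends to $(N+1)^2$. For $\varepsilon$ small enough, $\tr(C^2)\geq\lfloor n/(N+1)\rfloor(N+1)^2-1$, which proves (ii).
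\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Here $\hat c=\pi(\Psi(a)/n)$. By Section \ref{ssec:stat}, $\|\Psi(a)/n-c_0\|_{L^2}\lesssim n^{-2/d}$. So \eqref{eq:proj} gives $\E|\hat c-\Psi(a)/n|\lesssim n^{-4/d}$.

Let $w_i$ be the $i$-th column of $Q_a$ divided by $(Q_a)_{ii}$. It minimizes $w'R_aw$ among the vectors whose $i$-th coordinate is $1$, and
\[
c_0-\frac{\E\Psi(a)}n=\frac{c_0}n\sum_{i=1}^n\frac{w_i'(R_a-R_{\theta_0})w_i}{w_i'R_aw_i}.
\]
Compare $w_i$ with a finite difference of order $m$ and step $h$, taken along an axis from $x_i$. Such a difference fits in the grid when $h\leq1/(2m)$, and we get
\[
w_i'R_aw_i\lesssim\int\min(1,h|\omega|)^{2m}|\omega|^{-2s}d\omega\lesssim h^{2\nu}.
\]
Since $a<\theta_0$, we have $f_a-f_{\theta_0}\gtrsim(1+|\omega|^2)^{-s-1}$. The numerator thus dominates the squared $H^{-s-1}$ norm of the measure $\sum_j(w_i)_j\delta_{x_j}$. The function $\zeta(2(x-x_i)/h)$ has integral $1$ against this measure, and its squared $H^{s+1}$ norm is $\lesssim h^{-2\nu-2}$. So the numerator is $\gtrsim h^{2\nu+2}$.

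It follows that $c_0-\E\hat c\gtrsim h^2\asymp n^{-2/d}$ for large $n$. The reverse inequality is in Theorem \ref{th:cons}, which also shows that $n^{2/d}(\hat c-c_0)$ is bounded in $L^2$. Since $\tau_n\asymp1$ and $d\geq4$, the convergence \eqref{eq:CLT} would force the mean of this variable to tend to zero. We have just seen that it does not.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}

We have $\bar Q_\theta z=\bar Q_\theta y$, and the rank condition ensures that $(\bar Q_\theta)_{ii}>0$ for all $i$. Let $\bar C_\theta$ and $\bar\tau_n$ be defined from $\bar Q_\theta$ as $C_\theta$ and $\tau_n$ were from $Q_\theta$. We can write $\bar Q_\theta=R_\theta^{-1/2}(I-\Pi)R_\theta^{-1/2}$, where $\Pi$ is an orthogonal projection of rank $p$. With $h_i=|\Pi\bu_i|^2$, the matrix $\bar C_\theta$ is the Gram matrix of the unit vectors
\[
\bar\bu_i=(1-h_i)^{-1/2}(I-\Pi)\bu_i.
\]

Let $S'$ be given by $(\ast)$, with $w'C_\theta w\leq K|w|^2$ for $w$ supported on $S'$. Then $\sum_{i\in S'}h_i\leq pK$, so all but at most $2pK$ indices of $S'$ satisfy $h_i\leq1/2$. For $w$ supported on these indices, $w'\bar C_\theta w\leq2K|w|^2$. When $|S'|<4pK$, we use a single point instead. Thus $(\ast)$ holds for $\bar C_\theta$ with other constants, and so does Theorem \ref{th:eig}.

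Let the columns of $W$ form a basis of $\ker F'$, and put $\bar R_\theta=W'R_\theta W$. Then $\bar Q_\theta=W\bar R_\theta^{-1}W'$. The inequalities between quadratic forms in the proof of Lemma \ref{lem:range} remain true on $\ker F'$, so this lemma holds for $\bar R_\theta$ and its inverse. Section \ref{ssec:stat} now applies with
\[
\eta=\bar R_\theta^{-1/2}W'y\qquad\text{and}\qquad\bar R_\theta^{-1/2}W'\diag((\bar Q_\theta)_{ii}^{-1/2})\ \text{ in place of }U.
\]
It proves both theorems for $\check c$, with $\bar\tau_n$ in place of $\tau_n$.

It remains to compare these two quantities. At $\theta=\theta_0$, let $G=\sum_i\bu_i\bu_i'$ and $\bar G=\sum_i\bar\bu_i\bar\bu_i'$. They have the same eigenvalues as $C_{\theta_0}$ and $\bar C_{\theta_0}$, and
\[
\bar G-G=\sum_ih_i\bar\bu_i\bar\bu_i'-\Pi G-(I-\Pi)G\Pi.
\]
Since $\sum_ih_i=\tr(\Pi G)\leq p\lambda_1(G)$, we get $\|\bar G-G\|_1\leq3p\lambda_1(G)$. Therefore
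\[
|\bar\tau_n^2-\tau_n^2|\leq\frac2n\,\lambda_1(G+\bar G)\,\|\bar G-G\|_1\lesssim\frac{\log^2(en)}n.
\]
Replacing $\bar\tau_n$ by $\tau_n$ changes the distance in Theorem \ref{th:AN} by $\lesssim\log^2(en)/n\lesssim\rho_n/\sqrt n$. \qed

\end{document}
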